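\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hb}{\hat\beta}

\title{Market Selection, Finite Lives \& Zipf's Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a complete-markets economy in which traders with arbitrary beliefs are born and die. The long-run pricing error exceeds the error of the best forecasters by at most risk aversion times the mortality rate. If people learn from experience, start from diffuse priors and have risk aversion above one, and if some of them can learn the truth, then the Pareto exponent of wealth tends to one as lives lengthen. This Zipf law holds in every equilibrium and uniformly over stationary ergodic processes, including self-fulfilling ones. For isoelastic utility and general beliefs we find the limiting wealth distribution and the exponent $1/(1-\theta)$, where $\theta$ measures the grain of truth in the beliefs of the newborn. Counterexamples show that the threshold of one for risk aversion is sharp.
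\end{abstract}

\begin{quote}
People who argue that speculation is generally destabilizing seldom realize that this is largely equivalent to saying that speculators lose money\ldots\ [Friedman (1953)].
\end{quote}

\section{Introduction}

Friedman's remark contains the market selection hypothesis. People with wrong beliefs lose money to people with better ones, and prices end up as if everybody had rational expectations. The theorems that make this precise concern a fixed set of immortal traders. But real markets receive a steady flow of newcomers, who bring fresh money and fresh mistakes.

Bouchaud and Farmer (2023) argued that this flow matters. From simulations of an economy with logarithmic utility and self-fulfilling beliefs, they concluded that prices stay wrong and that wealth has a Pareto tail with an exponent near $1.4$. Toda (2026) has since shown that this number was computed from time-averaged wealth and that the supporting analysis concerns a different process. The two questions behind their paper go well beyond their example. How wrong can prices remain in a market with entry and exit? And what distribution of wealth does selection leave behind?

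We answer both questions for broad classes of beliefs and preferences. Theorem \ref{T1} bounds the long-run pricing error by $k+\bar\gamma\rho$. Here $k$ is the error rate of the best forecasters, $\bar\gamma$ is the largest relative risk aversion and $\rho$ is the mortality rate. Nothing is assumed about the true process. The bound covers all isoelastic utilities with risk aversion of at least one, and it fails at every level below one, even if almost everybody has correct beliefs.

Theorem \ref{T2} is our main result. Suppose that risk aversion exceeds one, that people learn from what they see during their own lives, and that their priors are diffuse. If some of them can learn the truth, then as lives lengthen the Pareto exponent of wealth tends to one, which is Zipf's law, and a vanishing fraction of the population comes to own almost everything. The convergence is uniform over all equilibria and all learnable stationary ergodic processes. A positive share of nonparametric Bayesians makes every such process learnable. The theorem therefore applies when the truth is itself produced by people's beliefs, however slowly the resulting process mixes.

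Theorem \ref{T3} explains where other exponents come from. For isoelastic utility it gives the whole limiting distribution of wealth. Under a condition on idiosyncratic luck, the exponent tends to $1/(1-\theta)$, where $\theta$ is an explicit function of beliefs and preferences that vanishes exactly when newborn beliefs are singular to the truth.

\section{Literature Review}

Sandroni (2000) and Blume and Easley (2006) established market selection in complete markets with finitely many immortal traders and bounded endowments. Risk attitudes play no role in their results. Easley, Kolumbus and Tardos (2025) relate survival in such markets to regret. With a continuum of traders, Massari (2019) finds that risk attitudes affect survival, although prices still become correct. Our counterexample for low risk aversion adapts an idea of De Long et al.\ (1991), who showed that noise traders with no effect on prices can prosper as a group while failing individually. The link between risk tolerance and the effect of disagreement on interest rates, which lies behind Proposition \ref{P1}, is studied by Jouini and Napp (2007).

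Our demography is that of Blanchard (1985). Brown and Rogers (2009), Collin-Dufresne, Johannes and Lochstoer (2017) and Ehling, Graniero and Heyerdahl-Larsen (2018) study asset prices with finitely lived learners in specific parametric settings. The closest paper to ours is Bouchaud and Farmer (2023). We keep their market structure and free both the beliefs and the preferences.

The formula $1/(1-\theta)$ goes back to Simon (1955), where $\theta$ is the exogenous share of growth that goes to entrants. Gabaix (1999), Luttmer (2007) and Toda (2017) obtain Zipf's law from idiosyncratic random growth when entrants are small or turnover is slow. Beare and Toda (2022) determine exponents for Markov multiplicative processes. Gomez (2025) shows, in an economy with aggregate shocks, that the tail depends on the average logarithmic growth of the rich. In our economy everybody bets on the same events, at prices that depend on the entire distribution of wealth and beliefs. The task is to find the growth rate of the rich without solving for those prices.

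\section{A Market Economy with Arbitrary Beliefs}

We proceed in three steps. This section describes the economy and Section \ref{S4} studies its prices. Sections \ref{S5} and \ref{S6} then turn to wealth. All proofs are in the appendices.

\subsection{People and Their Beliefs}

At each date $t\in\mathbb Z$ a public signal $s_t$ is drawn from a finite set with at least two elements. Given the history $\mathcal F_t$, the true probability that $s_{t+1}=s$ is $\PP_t(s)>0$. We write $\EE_t$ for the true conditional expectation. The truth may depend on people's beliefs in any way.

Markets open at date $0$ with a unit mass of people, whom we call the founders. In each later period a fraction $\delta\in(0,1)$ of the population dies and is replaced by newborns with types $i$ drawn from a distribution $\nu$. Let $\rho=-\log(1-\delta)$. The cohort born at date $b\ge1$ has mass $\delta e^{-\rho(t-b)}$ at date $t$. We index individuals by $j$, and $\int\cdot\dd j$ is an average over the living.

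Person $j$ makes forecasts $\PP_{j,t}(s)>0$. Her likelihood ratio between dates $t$ and $u$ is
\[
L_{j,t,u}=\prod_{v=t}^{u-1}\frac{\PP_{j,v}(s_{v+1})}{\PP_v(s_{v+1})},
\]
a martingale in $u$ with mean one. The symbol $L_{i,b,u}$ refers to a person of type $i$ born at date $b$.

Everybody receives one unit of a perishable good in each period of life, enters with no financial claims, and maximizes subjective expected utility with discount factor $\beta\in(0,1)$ and period utility $\UU_j$.

\begin{assumption}\label{A1}
Each $\UU_j$ is twice continuously differentiable with $\UU_j'>0$, and $1/\UU_j'$ is convex. Relative risk aversion $\gamma_j(c)=-c\,\UU_j''(c)/\UU_j'(c)$ lies in $[\gamma,\bar\gamma]$, where $1\le\gamma\le\bar\gamma<\infty$.
\end{assumption}

This allows any mixture of isoelastic utilities with coefficients in $[\gamma,\bar\gamma]$, as well as non-homothetic preferences. We use the abbreviations
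\[
\kappa=1/\gamma,\qquad \hb=\beta(1-\delta),\qquad \bar H=\frac1{1-\hb},\qquad B=\frac1{1-\beta},\qquad \omega_a=(1-\hb)\hb^a .
\]
Note that $\bar H\le B$ and $\delta\bar H<1$.

\subsection{Equilibrium}

People trade fair annuities and a complete set of Arrow securities, with prices $Q_t(s)>0$. Under rational expectations these prices would be $\beta\PP_t(s)$. We record departures from that benchmark by
\[
m_{t,u}=\prod_{v=t}^{u-1}\frac{Q_v(s_{v+1})}{\beta\,\PP_v(s_{v+1})},\qquad M_t=m_{0,t}.
\]
Human wealth, and the total wealth of a person with consumption plan $c_j$, are
\[
H_t=\sum_{a\ge0}\hb^a\,\EE_t[m_{t,t+a}],\qquad W_{j,t}=\sum_{a\ge0}\hb^a\,\EE_t[m_{t,t+a}\,c_{j,t+a}].
\]

\begin{definition}[Equilibrium]
An equilibrium consists of prices with $H_t<\infty$ and of consumption plans with the following properties.
\begin{enumerate}
\item Each person has $W_{j,b}=H_b$ at her date of entry $b\ge0$, and
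\begin{equation}\label{foc}
\UU_j'(c_{j,u})\,L_{j,t,u}=\UU_j'(c_{j,t})\,m_{t,u}.
\end{equation}
\item The markets for goods and securities clear: $\int c_{j,t}\dd j=1$ and $\int W_{j,t}\dd j=H_t$.
\end{enumerate}
\end{definition}

By concavity, the first property characterizes optimal plans.\footnote{Optimality is understood in the overtaking sense if lifetime utility does not converge. We treat the history up to date $0$ as a parameter, and equilibria are selected measurably in it.}

\begin{proposition}\label{P1}
Under Assumption \ref{A1} an equilibrium exists. In every equilibrium $1\le H_t\le\bar H$ and $c_{j,t}\le W_{j,t}\le\bar Hc_{j,t}$. In particular, consumption at entry lies in $[1/\bar H,\bar H]$.
\end{proposition}

Appendix A contains the proof. We do not claim uniqueness. Our three theorems apply to every equilibrium.

\section{Do Prices Become Correct?}\label{S4}

Fix $r\in(0,1)$ and let $\ell_r(m)=(1-r+rm-m^r)/r$, which is positive except at $m=1$. The choice $r=1/2$ gives the Hellinger distance $(1-\sqrt m)^2$, and $r\to0$ gives the relative entropy $m-1-\log m$.

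\begin{definition}[Pricing Error]
The pricing error at date $t$ is
\[
h_t=\frac{1-\hb}{\hb}\sum_{a\ge1}\omega_a\,\EE_t[\ell_r(m_{t,t+a})].
\]
\end{definition}

This is an average over maturities $a$, with weights that sum to one, of the error per period $\EE_t[\ell_r(m_{t,t+a})]/a$. It registers mistakes in interest rates as well as in implied probabilities.

\begin{theorem}[Market Selection with Entry and Exit]\label{T1}
Let Assumption \ref{A1} hold and let $k\ge0$. Suppose that almost surely, for every $\epsilon>0$, some cohort $b$ contains a positive mass of people with $\inf_t e^{(k+\epsilon)t}L_{j,b,t}>0$. Then in every equilibrium
\[
\limsup_{T\to\infty}\frac1T\sum_{t<T}h_t\le k+\bar\gamma\rho\qquad\text{almost surely.}
\]
\end{theorem}

The bound does not depend on how few the good forecasters are, or on how wrong everybody else is. Matters are different when risk aversion is below one.

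\begin{proposition}\label{P2}
Let everybody have the same isoelastic utility with $0<\gamma<1$, and let the signal be a fair coin. There are a constant $c>0$ and a population of noise traders with the following property. If any share $\pi<1$ of each cohort has correct beliefs and the rest are noise traders, then for all small $\delta$ there is an equilibrium in which
\[
\liminf_{T\to\infty}\frac1T\sum_{t<T}\log\frac{Q_t(1)}{Q_t(0)}\ge c\qquad\text{almost surely.}
\]
\end{proposition}

Both results are proved in Appendix B.

\section{The Tail of the Wealth Distribution}\label{S5}

\subsection{Some Definitions}

\begin{assumption}[Stationarity]\label{A2}
The signal is stationary and ergodic. The utility of a person born after date $0$ depends only on her type, and her forecast is a fixed function of her type, her age and the history $(s_t,s_{t-1},\dots)$.
\end{assumption}

No rate of mixing is assumed. The likelihood ratios of successive cohorts now form a stationary sequence, and we write $L_{i,n}$ for $L_{i,b,b+n}$ when the birth date does not matter.

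\begin{assumption}[Error Rate $k$]\label{A3}
For every $\epsilon>0$, with positive probability, a positive measure of types satisfies both
\[
\inf_n e^{(k+\epsilon)n}L_{i,n}>0\qquad\text{and}\qquad\limsup_{c\to\infty}\gamma_i(c)\le\gamma+\epsilon .
\]
When this holds with $k=0$ we call the truth \emph{learnable}.
\end{assumption}

The second inequality says that the good forecasters, once rich, are as tolerant of risk as anyone. It is automatic with a common isoelastic utility. By ergodicity, Assumptions \ref{A2} and \ref{A3} imply the hypothesis on beliefs in Theorem \ref{T1}.

Let $G_t(w)$ be the fraction of people alive at date $t$ whose wealth exceeds $w$ times the mean $H_t$. This is a cross section, so it is random. We write $Y_t=O_P(1)$ if $\limsup_t\PP(|Y_t|>x)\to0$ as $x\to\infty$.

\begin{definition}[Pareto Exponents]
The lower exponent $\underline\mu$ is the supremum of the $p$ for which $\sup_{w\ge1}w^pG_t(w)=O_P(1)$. The upper exponent $\bar\mu$ is the infimum of the $p$ for which, for some $c>0$,
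\[
\sup_{1\le w\le e^{ct}}\frac1{w^pG_t(w)}=O_P(1).
\]
\end{definition}

Thus the cross section lies between two power laws, over a range of wealth that grows exponentially with the age of the economy. Markov's inequality gives $1\le\underline\mu\le\bar\mu$.

\begin{definition}[Diffuse Learning from Experience]
People \emph{learn from experience} if their forecasts depend only on their type and on the signals observed since birth. Type $i$ is then described by a law $\Pi_i$ on sequences of signals. Beliefs are \emph{diffuse} if, under $\Pi=\int\Pi_i\dd\nu$, the frequency of some signal in the first $n$ observations converges in distribution to a law with no atoms.
\end{definition}

Bayesians whose prior over the probability of a signal has a density are diffuse. So are dogmatists whose fixed opinions are continuously distributed, and so is any mixture of diffuse populations.

\subsection{Zipf's Law}

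\begin{theorem}[Zipf's Law]\label{T2}
Fix $\beta$ and a population that satisfies Assumption \ref{A1} with $\gamma>1$, learns from experience and has diffuse beliefs. For every $\epsilon>0$ there is a $\delta_0>0$ with the following property. For every $\delta<\delta_0$, every learnable stationary ergodic truth and every equilibrium,
\[
1\le\underline\mu\le\bar\mu\le1+\epsilon
\qquad\text{and}\qquad
\limsup_{T\to\infty}\frac1T\sum_{t\le T}\EE[G_t(\epsilon)]\le\epsilon .
\]
\end{theorem}

The second conclusion implies that the Gini coefficient at a typical date tends to one. The first rests on a bound that holds for every $\delta$ and needs neither diffuse beliefs nor learnability. Let
\[
\eta_n=\EE\int L_{i,n}^{1/\gamma}\dd\nu .
\]
This sequence is nonincreasing. It is small when $n$ observations are enough to tell the beliefs of a newborn from the truth.

\begin{proposition}\label{P3}
Let Assumptions \ref{A1}--\ref{A3} hold with $\gamma>1$. There is a constant $C$, depending only on $\beta$, $\gamma$ and $\bar\gamma$, such that in every equilibrium and for every $n\ge1$,
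\[
\frac1{\bar\mu}\ge1-\frac k{\gamma\rho}-C(\eta_n+n\delta).
\]
\end{proposition}

\subsection{Self-Fulfilling Prophecies}

Because $\delta_0$ does not depend on the truth, the truth may vary with $\delta$. Following Bouchaud and Farmer (2023), let it equal the average opinion of the living, with the founders treated as survivors of earlier cohorts:
\begin{equation}\label{self}
\PP_t(s)=\sum_{a\ge0}\delta(1-\delta)^a\int\Pi_i(s\mid s_{t-a+1},\dots,s_t)\dd\nu .
\end{equation}
Call a person \emph{open-minded} if she is a Bayesian who gives probability $2^{-l-1}$ to the signal being a Markov chain of order $l\ge0$, with uniform priors over its initial values and its transition probabilities.

\begin{corollary}\label{C1}
In Theorem \ref{T2}, suppose that a positive share of people are open-minded and have constant relative risk aversion $\gamma$. Then every stationary ergodic truth is learnable. Moreover Eq.\ \eqref{self} has a stationary ergodic solution for every $\delta$. For any such solutions and any equilibria, the long-run pricing error is at most $\bar\gamma\rho$, and both Pareto exponents tend to one as $\delta\to0$.
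\end{corollary}

These three results are proved in Appendices C and D. The strict inequality $\gamma>1$ cannot be dropped, as we show in Appendix F.

\begin{proposition}\label{P4}
Let everybody be open-minded and have logarithmic utility, with the founders starting to learn at date $0$. For every $\delta$ there is a stationary ergodic truth for which $\underline\mu=\infty$.
\end{proposition}

\subsection{Why Is the Exponent One?}

Newborns bring a share $\delta$ of total wealth to the market in each period. If they eventually keep a fraction $\theta$ of it, then the fortunes of seasoned traders grow at rate $(1-\theta)\delta$. These traders die at rate $\delta$, which suggests the exponent $1/(1-\theta)$. A newborn with a diffuse prior pays for her education with nearly all that she owns, so that $\theta=0$.

What this argument misses is that newborns make correlated bets. Their likelihood ratios have mean one at every age, and now and then a lucky cohort takes over the market. With logarithmic utility these episodes can cancel the gains of the old, which is what happens in Proposition \ref{P4}. When $\gamma>1$, consumption responds to luck at most through $L^{1/\gamma}$, whose mean tends to zero.

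\section{The Exponent When Beliefs Contain a Grain of Truth}\label{S6}

\subsection{The Limiting Distribution}

Now let everybody have the same isoelastic utility with $\gamma\ge1$. Beliefs need not be diffuse or based on experience alone. Let $L_{i,b,\infty}$ be the almost sure limit of the likelihood ratio and define
\begin{equation}\label{theta}
X_{i,b}=\frac{L_{i,b,\infty}^{1/\gamma}}{(1-\beta)\sum_{a\ge0}\beta^a\,\EE_b\big[L_{i,b,b+a}^{1/\gamma}\big]},
\qquad\theta=\EE\int X_{i,b}\dd\nu .
\end{equation}
The variable $X_{i,b}$ is the multiple of her initial wealth with which an immortal person would end up if she traded at rational expectations prices. Since $L^{1/\gamma}$ is a supermartingale, $0\le\theta\le1$. We have $\theta=0$ exactly when almost all beliefs are singular to the truth. When $\gamma>1$, we have $\theta=1$ only if almost all beliefs are correct from birth.

We need two further conditions. The first limits idiosyncratic luck:
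\begin{equation}\tag{D$_q$}
\EE\Big[\Big(\int L_{i,n}^q\dd\nu\Big)^{1/q}\Big]\le e^{o(n)},\qquad\text{and likewise for the founders.}
\end{equation}
It always holds for $q\le1$. The second is used only for logarithmic utility. With $\bar L_n=\int L_{i,n}\dd\nu$, it requires that almost every type assign probability one, given almost every history, to the event
\begin{equation}\tag{R}
\sup_nL_{i,n}<\infty\quad\text{or}\quad\bar L_n/n\to\infty .
\end{equation}

\begin{theorem}[The Pareto Exponent]\label{T3}
Let utility be isoelastic with a common $\gamma\ge1$, and assume {\rm(R)} if $\gamma=1$. Fix forecasting rules and a learnable truth that satisfy Assumption \ref{A2}, and choose any equilibrium for each $\delta$. Put $\mu=1/(1-\theta)\in[1,\infty]$.
\begin{enumerate}
\item Draw a history, a date $t$ uniformly from $\{1,\dots,T\}$ and a person $j$ alive at $t$. As $T\to\infty$ and then $\delta\to0$, relative wealth $W_{j,t}/H_t$ converges in distribution to
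\[
X\,e^{(1-\theta)\tau},
\]
where $X$ has the law of $X_{i,b}$ and $\tau$ is an independent unit exponential variable.
\item As $\delta\to0$ we have $\limsup\bar\mu\le\mu$. If {\rm(D$_q$)} holds for all $0<q<\mu/\gamma$, which is automatic when $\mu\le\gamma$, then $\underline\mu\to\mu$ and $\bar\mu\to\mu$.
\end{enumerate}
\end{theorem}

The proof is in Appendix E. As an example, let the signal be IID and let everybody be a Bayesian over IID models, with the truth in the support of the average prior. Condition (D$_q$) holds for all $q$, because the maximized likelihood ratio has polynomial mean. Condition (R) holds because $\bar L_n$ grows exponentially under every false model in that support. Here $L_{i,b,\infty}$ is the prior probability $g_i$ of the true model, the grain of truth of Kalai and Lehrer (1993). Zipf's law obtains if and only if $g_i=0$ for almost everybody. With logarithmic utility,
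\[
\mu=\frac1{1-\int g_i\dd\nu}.
\]
A limiting exponent of $1.5$ then requires newborns to put, on average, one third of their prior on the exact truth.

\subsection{What If Some Agents Know Better?}

In the economy of Bouchaud and Farmer (2023) the signal is binary. A newborn draws her probability of $s=1$ uniformly from $(0,1)$ and updates it by $p_t=(1-\lambda)p_{t-1}+\lambda s_t$. The truth is the average opinion, so that, writing $\PP_t$ for $\PP_t(1)$,
\begin{equation}\label{BF}
\PP_t=(1-\delta)\big[(1-\lambda)\PP_{t-1}+\lambda s_t\big]+\delta/2,\qquad\delta=\alpha\lambda^2 .
\end{equation}
They suggest that people who understood this equation might not live long enough to profit from it. Adding such people leaves Eq.\ \eqref{BF} unchanged, and in the limit of long lives they determine the tail.

\begin{proposition}\label{P5}
Let a share $\pi\in(0,1)$ of people know $\PP_t$, and let the rest use the constant gain rule. Let utility be isoelastic with a common $\gamma\ge1$, fix $\alpha>0$, and take any stationary ergodic solution of Eq.\ \eqref{BF}. In every equilibrium the long-run pricing error is at most $\gamma\rho$. As $\lambda\to0$, both Pareto exponents tend to $1/(1-\pi)$.
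\end{proposition}

Appendix F contains the proof.

\section{Conclusion}

When people are risk averse enough and some of them can learn, entry and exit distort prices only in proportion to the rate of turnover. The effect on wealth does not vanish with turnover. Each generation pays its predecessors for its mistakes, and under diffuse priors these payments produce Zipf's law, the heaviest power tail that market clearing allows. Extreme inequality is therefore consistent with accurate prices.

Our results have limits. We identify the exponent as lives become long, and at a given mortality rate we only bound it. The constants in front of the power laws depend on the process, so the Zipf tail may begin at very high wealth when the truth is hard to learn. And when nobody learns the truth, as in Eq.\ \eqref{BF} with $\pi=0$, we have only the bounds of Theorem \ref{T1} and, for $\gamma>1$, Proposition \ref{P3}.

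\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Beare, B. K., and A. A. Toda (2022). Determination of Pareto exponents in economic models driven by Markov multiplicative processes. \emph{Econometrica} 90, 1811--1833.

Blanchard, O. J. (1985). Debt, deficits, and finite horizons. \emph{Journal of Political Economy} 93, 223--247.

Blume, L., and D. Easley (2006). If you're so smart, why aren't you rich? \emph{Econometrica} 74, 929--966.

Bouchaud, J.-P., and R. E. A. Farmer (2023). Self-fulfilling prophecies, quasi nonergodicity, and wealth inequality. \emph{Journal of Political Economy} 131, 947--993. arXiv:2012.09445.

Brown, A. A., and L. C. G. Rogers (2009). Heterogeneous beliefs with finite-lived agents. arXiv:0907.4953.

Collin-Dufresne, P., M. Johannes and L. A. Lochstoer (2017). Asset pricing when `this time is different'. \emph{Review of Financial Studies} 30, 505--535.

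De Long, J. B., A. Shleifer, L. H. Summers and R. J. Waldmann (1991). The survival of noise traders in financial markets. \emph{Journal of Business} 64, 1--19.

Easley, D., Y. Kolumbus and \'E. Tardos (2025). Markets with heterogeneous agents: Dynamics and survival of Bayesian vs.\ no-regret learners. arXiv:2502.08597.

Ehling, P., A. Graniero and C. Heyerdahl-Larsen (2018). Asset prices and portfolio choice with learning from experience. \emph{Review of Economic Studies} 85, 1752--1780.

Friedman, M. (1953). The case for flexible exchange rates. In \emph{Essays in Positive Economics}. University of Chicago Press.

Gabaix, X. (1999). Zipf's law for cities: An explanation. \emph{Quarterly Journal of Economics} 114, 739--767.

Gomez, M. (2025). Wealth inequality and asset prices. \emph{Review of Economic Studies}.

Jouini, E., and C. Napp (2007). Consensus consumer and intertemporal asset pricing with heterogeneous beliefs. \emph{Review of Economic Studies} 74, 1149--1174.

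Kalai, E., and E. Lehrer (1993). Rational learning leads to Nash equilibrium. \emph{Econometrica} 61, 1019--1045.

Luttmer, E. G. J. (2007). Selection, growth, and the size distribution of firms. \emph{Quarterly Journal of Economics} 122, 1103--1144.

Massari, F. (2019). Market selection in large economies: A matter of luck. \emph{Theoretical Economics} 14, 437--473.

Ryabko, B. Ya. (1988). Prediction of random sequences and universal coding. \emph{Problems of Information Transmission} 24, 87--96.

Sandroni, A. (2000). Do markets favor agents able to make accurate predictions? \emph{Econometrica} 68, 1303--1341.

Simon, H. A. (1955). On a class of skew distribution functions. \emph{Biometrika} 42, 425--440.

Tao, T. (2008). Norm convergence of multiple ergodic averages for commuting transformations. \emph{Ergodic Theory and Dynamical Systems} 28, 657--688.

Toda, A. A. (2017). Zipf's law: A microfoundation. MPRA Paper 78985.

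Toda, A. A. (2026). Self-fulfilling prophecies, quasi nonergodicity, and wealth inequality: A comment. arXiv:2609.08198.

\endgroup

\section*{Appendix A: Existence and Bounds}

Put $y=L_{j,t,u}/m_{t,u}$. By Eq.\ \eqref{foc}, the function $1/\UU_j'$ is multiplied by $y$ between $c_{j,t}$ and $c_{j,u}$. Its elasticity lies in $[\gamma,\bar\gamma]$, so
\begin{equation}\label{power}
\min\big(y^{1/\gamma},y^{1/\bar\gamma}\big)\le c_{j,u}/c_{j,t}\le\max\big(y^{1/\gamma},y^{1/\bar\gamma}\big).
\end{equation}
Since $1/\UU_j'$ is convex, $c_{j,u}/c_{j,t}$ is concave in $y$. It therefore lies below its tangent $1-\phi_j+\phi_jy$ at $y=1$, where $\phi_j=1/\gamma_j(c_{j,t})\in(0,1]$. Multiplying by $\hb^{u-t}m_{t,u}$, taking expectations and summing over $u>t$ gives
\begin{equation}\label{tangent}
W_{j,t}-c_{j,t}\le c_{j,t}\big[(1-\phi_j)(H_t-1)+\phi_j(\bar H-1)\big].
\end{equation}

\paragraph{Bounds.} Suppose that
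\begin{equation}\label{weak}
\int c_{j,t}\dd j\le1\qquad\text{and}\qquad\int(W_{j,t}-c_{j,t})\dd j\ge H_t-1,
\end{equation}
as is the case in equilibrium. If $H_t>\bar H$, integrating \eqref{tangent} gives $H_t-1<H_t-1$. Hence $H_t\le\bar H$, and then \eqref{tangent} gives $W_{j,t}\le\bar Hc_{j,t}$. The other bounds follow at once.

\paragraph{A finite horizon.} Stop the economy at date $T$ and truncate all sums there. Inequality \eqref{tangent} still holds. Given positive values of $M$ at the finitely many nodes, let $c_j^*$ be the consumption at entry for which the plan \eqref{foc} costs $H_b$. It is unique and continuous in $M$, and $1/\bar H\le c^*_j\le H_b$ by \eqref{tangent}. Put $f_j=\min(c_j^*,\bar H)$.

Define $M'$ forward from $M_0'=1$, so that the goods market clears at dates $1,\dots,T$ when everybody starts from $f_j$ and follows \eqref{foc} at the prices $M'$. At each node the survivors must consume an amount in $[1-\delta\bar H,1]$, and their demand is continuous and strictly decreasing in $M_t'$. By \eqref{power} and induction on $t$, the solution $M_t'$ exists, is continuous in $M$, and lies in a compact subinterval of $(0,\infty)$ that depends on neither $M$ nor $T$. Brouwer's theorem gives a fixed point.

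At the fixed point, aggregate consumption and the aggregate endowment after date $t$ have equal value:
\begin{equation}\label{walras}
\int(W_{j,t}-c_{j,t})\dd j-(H_t-1)=\delta\sum_{b>t}\beta^{b-t}\,\EE_t\Big[m_{t,b}\int(H_b-W_{i,b})\dd\nu\Big].
\end{equation}
No entrant overspends, so the right side is nonnegative. This gives the second part of \eqref{weak}. At $t=0$ it also gives the first part, because $W_{j,0}\le H_0$. Thus $H_t\le\bar H$ at every node, and so $f_j=c_j^*$. The right side of \eqref{walras} is then zero, and all markets clear.

\paragraph{The limit.} Since $c_{j,t}\ge(1-\hb)W_{j,t}$, the identity $W_{j,t}=c_{j,t}+\hb\,\EE_t[m_{t,t+1}W_{j,t+1}]$ gives $\EE_t[m_{t,t+1}W_{j,t+1}]\le W_{j,t}$. The dates from $t+a$ onward therefore account for at most a fraction $\hb^a$ of $W_{j,t}$, whatever $T$ may be. The same holds for $H_t$. Let $T\to\infty$ along a subsequence on which $M$ converges at every node. Any limit point of $f_j$ generates a plan that costs exactly $H_b$, so there is only one limit point. At each node consumption is bounded uniformly in $j$ and $T$, and dominated convergence preserves both clearing conditions. \qed

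\section*{Appendix B: The Accuracy of Prices}

\paragraph{Proof of Theorem \ref{T1}.} Let $A_t=\sum_{a\ge0}\omega_a\EE_t[m_{t,t+a}^r]$. Proposition \ref{P1} gives $\sum_a\omega_a\EE_t[m_{t,t+a}]\le1$, so
\[
0\le rh_t\le\frac{1-\hb}{\hb}(1-A_t).
\]
Hence $1-\hb\le A_t\le1$. The recursion $A_t=1-\hb+\hb\,\EE_t[m_{t,t+1}^rA_{t+1}]$ yields
\[
\EE_t[m_{t,t+1}^rA_{t+1}]=A_t-\frac{1-\hb}{\hb}(1-A_t)\le A_t-rh_t\le A_te^{-rh_t}.
\]
It follows that
\begin{equation}\label{super}
M_t^rA_t\exp\Big(r\sum_{0\le u<t}h_u\Big)\quad\text{is a positive supermartingale.}
\end{equation}
It is almost surely bounded, so $\sum_{t<T}h_t\le-\log M_T+O(1)$.

By hypothesis there is a random $c>0$ such that, at all large dates $t$, a mass of at least $ce^{-\rho t}$ of the living members of cohort $b$ have $L_{j,b,t}\ge ce^{-(k+\epsilon)t}$. If $ce^{-(k+\epsilon)t}\ge m_{b,t}$, then by \eqref{power} each of them consumes at least $B^{-1}(ce^{-(k+\epsilon)t}/m_{b,t})^{1/\bar\gamma}$. Together they consume at most one. In either case $-\log M_t\le(k+\epsilon+\bar\gamma\rho)t+O(1)$. Therefore
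\begin{equation}\label{Mbound}
\limsup_{t\to\infty}\,-\frac1t\log M_t\le k+\bar\gamma\rho\qquad\text{almost surely,}
\end{equation}
and the theorem follows. \qed

\paragraph{Proof of Proposition \ref{P2}.} Here $\kappa>1$. Choose $\epsilon\in(0,1/2)$ so small that $\beta(1+2\epsilon)<1$ and $\beta(1+\epsilon)^\kappa(1-2\epsilon)^{1-\kappa}<1$. The type of a noise trader is a sequence of independent Bernoulli variables $x_a$ with mean $p$. At age $a$ she gives probability $(1+\epsilon x_a)/2$ to $s=1$. The founders are drawn like newborns. Among noise traders of one cohort, the average of $L^\kappa$ is multiplied in each period by
\[
\varphi_\pm(p)=1+p\big[(1\pm\epsilon)^\kappa-1\big],
\]
with the plus sign when $s=1$. As $(1+\epsilon)^\kappa+(1-\epsilon)^\kappa>2$, we can fix a small $p$ for which $g=\frac12\log[\varphi_+(p)\varphi_-(p)]>0$.

Consider the price systems with $m_{t,t+1}\in[1-2\epsilon,1+2\epsilon]$ at every node. They form a compact convex set in the product topology. Optimal consumption at entry is
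\[
f_{i,b}=H_b\Big/\sum_{a\ge0}\hb^a\,\EE_b\big[m_{b,b+a}^{1-\kappa}L_{i,b,b+a}^\kappa\big].
\]
It is continuous on this set and lies in $[1/C,C]$, with $C$ independent of $\delta$ and $\pi$. Let $\bar f_b=\int f_{i,b}\dd\nu$. Start the founders from $f_{i,0}/\bar f_0$ and later entrants from $f_{i,b}$, and define new prices forward by goods market clearing:
\begin{equation}\label{noise}
m_{t,t+1}^\kappa=\frac{1-\delta}{1-\delta\bar f_{t+1}}\,\varphi_\pm(z_t).
\end{equation}
Here $z_t$ is the consumption share of the people who are optimistic at date $t$. For small $\delta$ this map sends the set continuously into itself, so it has a fixed point by the Schauder--Tychonoff theorem. The aggregate endowment has finite value, so \eqref{walras} holds over the infinite horizon and gives $\int W_{j,t}\dd j=H_t$. At $t=0$ this forces $\bar f_0=1$. We have found an equilibrium.

The founding noise traders consume at most one at each date. By the law of large numbers this implies $\liminf_t t^{-1}\kappa\log M_t\ge g-\rho$. Eq.\ \eqref{noise} gives $\kappa\log m_{t,t+1}\le C'(z_t+\delta)$, so the time average of $z_t$ has lower limit at least $(g-\rho)/C'-\delta$. The same equation gives $\log[Q_t(1)/Q_t(0)]\ge c'z_t-C'\delta$. The positive constants $c'$ and $C'$ do not depend on $\delta$ or $\pi$, and the result follows. \qed

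\section*{Appendix C: A Renewal Inequality and the Tail}

From now on Assumptions \ref{A1} and \ref{A2} hold. Our central object is
\[
Z_t=e^{\rho t}M_t^\kappa .
\]
For random variables $Y_{b,t}$ indexed by $1\le b\le t$, write $Y_{b,t}\preceq x$ if, for every $x'>x$,
\[
\max_{1\le b\le t}\big[Y_{b,t}-x'(t-b)\big]^+=O_P(1).
\]
Write $Y_{b,t}\succeq x$ if $-Y_{b,t}\preceq-x$. These relations can be added. We use three facts.
\begin{enumerate}
\item[(F1)] If $N_{b,t}\ge0$ and $\EE[N_{b,t}]\le e^{o(t-b)}$ uniformly in $b$, then $\log N_{b,t}\preceq0$. Indeed $\sum_bN_{b,t}e^{-\epsilon(t-b)}$ has bounded mean for every $\epsilon>0$.
\item[(F2)] If $\xi_v$ is stationary, ergodic and integrable, then $\sum_{v=b+1}^t\xi_v$ is both $\preceq\EE[\xi]$ and $\succeq\EE[\xi]$. This is Birkhoff's theorem, applied backward from $t$.
\item[(F3)] Call a date \emph{good} when the corresponding shift of a given event of positive probability occurs. Fix $n\ge0$ and let $b^*\in\mathbb Z$ be the last good date not after $b-n$. Then $b-b^*\preceq0$. Indeed, by Birkhoff's theorem, the gaps between good dates are negligible compared with their distance from $t$.
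\end{enumerate}

The first lemma charges each cohort for what it is expected to hold at age $n$, in the spirit of reproductive value in demography.

\begin{lemma}\label{L1}
Fix $b\le t$, $n\ge1$ and $D\ge1$ with $4Dn\delta\le1$. Let $(S_u)_{u\ge b}$ and, for each $v>b$, $(K_{v,u})_{u\ge v}$ be positive supermartingales with $K_{v,v}\le D$. Let $\chi_v\ge1$ be $\mathcal F_{v+n}$-measurable. Suppose that a positive adapted process $z$ satisfies
\begin{equation}\label{renew}
z_u\le S_u+\delta\sum_{v=b+1}^uz_vK_{v,u}\qquad(b\le u\le t).
\end{equation}
Then there is a positive variable $N$ with $\EE_b[N]\le S_b$ such that
\[
\log z_t\le\log N+\sum_{v=b+1}^t\Big(\delta\,\EE_v[K_{v,v+n}/\chi_v]+\log\chi_v+8D^2n\delta^2\Big)+Dn\delta .
\]
\end{lemma}

\begin{proof}
Let $J_{v,u}=\EE_u[K_{v,v+n}/\chi_v]$ if $u<v+n\le t$, and $J_{v,u}=K_{v,u}$ otherwise. With $c=4D\delta$, put
\[
V_u=S_u+\delta\sum_{v=b+1}^uz_v\big[J_{v,u}+c\,(v+n-u)^+K_{v,u}\big].
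\]
Then $V_b=S_b$ and $V_t\ge z_t$. For $b<u\le t$ define
\[
V_u^-=S_u+\delta\sum_{v=b+1}^{u-1}z_v\big[J^-_{v,u}+c\,(v+n-u+1)^+K_{v,u}\big],
\]
where $J^-_{v,u}=J_{v,u}$, except that $J^-_{u-n,u}=K_{u-n,u}/\chi_{u-n}$. Comparing terms gives $\EE_{u-1}[V_u^-]\le V_{u-1}$.

Let $Y_u$ be the sum of $\delta z_vK_{v,u}$ over the young cohorts, those with $b<v<u$ and $v+n\ge u$. Set $\chi_v=1$ for $v\le b$. The terms of $V_u$ other than the one with $v=u$ add up to at most $\chi_{u-n}V_u^--cY_u$. By \eqref{renew} we have $(1-\delta D)z_u\le V_u^-+Y_u$. The term with $v=u$ is therefore at most $g_u(V_u^-+Y_u)$, where
\[
g_u=\frac{\delta(J_{u,u}+cnD)}{1-\delta D}\le\frac{2\delta D}{3/4}\le c .
\]
Hence $V_u\le(\chi_{u-n}+g_u)V_u^-\le\chi_{u-n}e^{g_u}V_u^-$. So $N=V_t\big/\prod_{u=b+1}^t\chi_{u-n}e^{g_u}$ is the final value of a supermartingale that starts from $S_b$. Finally $g_u\le\delta J_{u,u}+8D^2n\delta^2$, and the last $n$ values of $\delta J_{u,u}$ add up to at most $Dn\delta$.
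\end{proof}

\begin{lemma}\label{L2}
Under Assumption \ref{A3}, if $\log(Z_t/Z_b)\preceq\zeta\rho$ then $1/\bar\mu\ge1-\zeta-k/(\gamma\rho)$.
\end{lemma}

\begin{proof}
We may assume that the right side is positive. Fix $0<g<\rho(1-\zeta)-k/\gamma$ and a small $\epsilon>0$. Consider a type with $\limsup_{c\to\infty}\gamma_i(c)\le\gamma+\epsilon$. She enters with consumption of at least $1/B$. By \eqref{foc}, there is a constant $d_i>0$, depending only on her utility, such that she consumes at least $d_i\,y^{1/(\gamma+2\epsilon)}$ whenever $y=L_{i,b,t}/m_{b,t}\ge1$.

Call $b$ good if a set of such types of measure at least $d$ has $d_i\ge d$ and $L_{i,b,t}\ge de^{-(k+\epsilon)(t-b)}$ for all $t\ge b$. For small $d>0$ this event has positive probability. Since $1/m_{b,t}=(e^{\rho(t-b)}Z_b/Z_t)^\gamma$, these people have
\[
\log y\ge\big[\gamma\rho(1-\zeta)-k-2\epsilon\big](t-b)-O_P(1),
\]
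uniformly in $b$. If $\epsilon$ is small enough, there is thus a nonnegative $\Gamma_t=O_P(1)$ with the following property. Every good cohort of age $a\ge\Gamma_t$ contains a mass of at least $d\delta e^{-\rho a}$ of people whose relative wealth exceeds $e^{g(a-\Gamma_t)}$.

Let $1\le w\le e^{gt/2}$ and $a=\lceil\Gamma_t+g^{-1}\log w\rceil$. By (F3) there is a good date whose age lies between $a$ and $(1+\epsilon)a+O_P(1)$, uniformly in $w$. With probability tending to one, all these ages are less than $t$. Hence $1/G_t(w)\le O_P(1)\,w^{(1+\epsilon)\rho/g}$. Let $\epsilon\to0$ and let $g$ increase to its bound.
\end{proof}

\section*{Appendix D: Establishing Zipf's Law}

\paragraph{Proof of Proposition \ref{P3}.} Choose $C_0\ge1$ such that $\max(y^{1/\gamma},y^{1/\bar\gamma})\le1/(2B)+C_0y^\kappa$ for all $y>0$. Split the population at date $u$ into the people who were alive at date $b$ and the later cohorts, who enter with consumption of at most $B$. By \eqref{power} and market clearing,
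\[
1\le\frac12+C_0\frac{Z_b}{Z_u}\int c_{j,b}L_{j,b,u}^\kappa\dd j+C_0B\delta\sum_{v=b+1}^u\frac{Z_v}{Z_u}\int L_{i,v,u}^\kappa\dd\nu,
\]
where the first integral is over the people alive at $b$. Thus $z_u=Z_u/Z_b$ satisfies \eqref{renew} with
\[
D=2C_0B,\qquad S_u=2C_0\int c_{j,b}L_{j,b,u}^\kappa\dd j,\qquad K_{v,u}=D\int L_{i,v,u}^\kappa\dd\nu .
\]
These are supermartingales and $S_b=2C_0$. If $4Dn\delta>1$ the proposition is trivial for $C\ge4D$. Otherwise Lemma \ref{L1} with $\chi=1$, together with (F1) and (F2), gives
\[
\log(Z_t/Z_b)\preceq\delta\,(D\eta_n+8D^2n\delta).
\]
As $\delta\le\rho$, Lemma \ref{L2} completes the proof. \qed

The next lemma is the source of uniformity. The ergodic theorem has no uniform rate, but every stationary process has a time scale, within a fixed range, at which the recent past predicts the near future. The pigeonhole argument over scales is a familiar one in quantitative ergodic theory; see Tao (2008).

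\begin{lemma}\label{L3}
Under diffuse learning from experience and $\gamma>1$, we have $\eta_n\to0$ uniformly over all stationary truths.
\end{lemma}

\begin{proof}
Let $F_n$ be the frequency of the relevant signal in the $n$ periods after a birth, and let $F_n'$ be its frequency in the preceding $n$ periods. By stationarity,
\[
\operatorname{Var}(F_{2n})=\operatorname{Var}(F_n)-\tfrac14\EE[(F_n-F_n')^2].
\]
Summing over $n=2^l$ gives $\sum_l\EE[(F_{2^l}-F'_{2^l})^2]\le1$. For any integer $J\ge1$ there is therefore an $n\in[2^J,4^J]$ with $\EE[(F_n-F_n')^2]\le1/J$.

Let $\Omega=\{|F_n-F_n'|\le J^{-1/4}\}$, so that $\PP(\Omega^c)\le J^{-1/2}$. The variable $F_n'$ is known at birth, and weighting by $\bar L_n$ gives the next $n$ signals the law $\Pi$. Hence
\[
\EE[\bar L_n1_\Omega]\le\epsilon_J:=\sup_{n'\ge2^J}\,\sup_x\,\Pi\big(|F_{n'}-x|\le J^{-1/4}\big).
\]
Distribution functions that converge to a continuous one do so uniformly, so $\epsilon_J\to0$. The inequalities of Jensen and H\"older now give
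\[
\eta_{4^J}\le\eta_n\le\EE[\bar L_n^\kappa]\le\EE[\bar L_n1_\Omega]^\kappa+\PP(\Omega^c)^{1-\kappa}\le\epsilon_J^\kappa+J^{-(1-\kappa)/2}.\qedhere
\]
\end{proof}

\paragraph{Proof of Theorem \ref{T2}.} The claim about exponents follows from Proposition \ref{P3} and Lemma \ref{L3}, by choosing first $n$ and then $\delta_0$.

For the second claim, note that as $t\to\infty$ the age of a random person has the law of $a=\lfloor\tau/\rho\rfloor$, where $\tau$ is a unit exponential variable. Fix $\tau>0$. By \eqref{power} and Proposition \ref{P1}, her relative wealth is at most $B^2\max(y^{1/\gamma},y^{1/\bar\gamma})$, where
\[
y=L_{i,t-a,t}\,e^{-R_t},\qquad R_t=\log m_{t-a,t}.
\]
By Lemma \ref{L3}, the likelihood ratio tends to zero in probability as $\delta\to0$, uniformly over truths.

It remains to bound $R_t$ from below. Apply Lemma \ref{L1} as above with $n=1$, bounding each $\EE_v[K_{v,v+1}]$ by $D$. This gives
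\[
\EE[R_t^+]\le\gamma\,\EE[m_{t-a,t}^\kappa]\le\gamma\,\EE[Z_t/Z_{t-a}]\le C_\tau,
\]
where $C_\tau$ depends only on $\tau,\beta,\gamma$ and $\bar\gamma$. The sum of the $R_t$ telescopes, so \eqref{Mbound} gives $\limsup_T T^{-1}\sum_{a\le t\le T}(-R_t)\le\bar\gamma\tau$ almost surely. Since $R_t^-=R_t^+-R_t$, the expected long-run frequency of dates with $R_t<-x$ is at most $(C_\tau+\bar\gamma\tau)/x$. Thus, at a random date, $y\to0$ in probability, uniformly over truths and equilibria. Integrating over $\tau$ finishes the proof. \qed

\paragraph{Proof of Corollary \ref{C1}.} That an open-minded person learns every stationary ergodic process is a standard fact of universal coding (Ryabko, 1988). By the ergodic theorem, the order-$l$ component of her prior has an asymptotic logarithmic loss no larger than the conditional entropy of the signal given $l$ lags. As $l\to\infty$ this decreases to the entropy rate, which is the loss of the true forecast. So $\liminf_nn^{-1}\log L_{i,n}\ge0$ almost surely.

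Her beliefs are also diffuse. Under each component, the limiting frequency is a nonconstant rational function of transition probabilities that have a density.

Finally, the right side of \eqref{self} is a positive continuous function of the history. By the Krylov--Bogolyubov theorem there is a stationary law with these conditional probabilities, and its ergodic components have them too. Theorems \ref{T1} and \ref{T2} now apply. \qed

\section*{Appendix E: The Isoelastic Economy}

With a common isoelastic utility, $c_{j,u}=c_{j,t}L_{j,t,u}^\kappa e^{\rho(u-t)}Z_t/Z_u$. Define
\[
f_{j,t}=\frac{c_{j,t}H_t}{W_{j,t}}=\frac{\sum_a\omega_a\EE_t[m_{t,t+a}]}{\sum_a\omega_a\EE_t[m_{t,t+a}^{1-\kappa}L_{j,t,t+a}^\kappa]},
\qquad
f^0_{j,t}=\frac1{(1-\beta)\sum_a\beta^a\EE_t[L_{j,t,t+a}^\kappa]} .
\]
Then $f^0\in[1,B]$, and for an entrant $f_{i,b}$ is her consumption. Let $K_{v,u}=\int f_{i,v}L_{i,v,u}^\kappa\dd\nu$, and define $K^0_{v,u}$ in the same way with $f^0$. Market clearing reads
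\begin{equation}\label{exact}
Z_u=Z_b\int c_{j,b}L_{j,b,u}^\kappa\dd j+\delta\sum_{v=b+1}^uZ_vK_{v,u}.
\end{equation}

\begin{lemma}\label{L4}
Take good dates and $n$ as in {\rm(F3)}. If $\log(Z_t/Z_b)\succeq x$ holds when $b$ is restricted to good dates in $[1,t-n]$, then it holds without restriction.
\end{lemma}

\begin{proof}
Eq.\ \eqref{exact} gives $\EE_u[Z_{u+1}]\le C_1Z_u$ with $C_1=1/(1-\delta\bar H)$. So $N_b=\sum_{u=0}^b(2C_1)^{u-b}Z_b/Z_u$ has mean at most $2$. If $b^*\ge1$, then by (F1) and (F3),
\[
\log(Z_b/Z_{b^*})\le(b-b^*)\log(2C_1)+\log N_b\preceq0 .
\]
Subtract this from the assumed bound on $\log(Z_t/Z_{b^*})$. The dates $b\ge1$ with $b^*<1$ form an almost surely finite set that does not depend on $t$. For them, use the first positive good date in place of $b^*$.
\end{proof}

\begin{lemma}\label{L5}
If $\log(Z_t/Z_b)\succeq\zeta\rho$, $p(1-\zeta)<1$ and {\rm(D$_{p/\gamma}$)} holds, then $\underline\mu\ge p$.
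\end{lemma}

\begin{proof}
Counting the founders as cohort $0$,
\[
\sup_{w\ge1}w^pG_t(w)\le B^p\int c_{j,t}^p\dd j\le B^{2p}\sum_{b=0}^te^{(p-1)\rho(t-b)}\Big(\frac{Z_b}{Z_t}\Big)^p\int L_{i,b,t}^{p\kappa}\dd\nu .
\]
By (F1), the logarithm of the last integral is $\preceq0$. The terms are therefore bounded by $O_P(1)$ times a geometrically decreasing function of $t-b$. For $b=0$ we use $Z_0/Z_t=(Z_0/Z_1)(Z_1/Z_t)$.
\end{proof}

We next find the growth rate of $Z$. Given integers $n,n_0\ge1$ and a number $\Lambda>0$, define the stationary sequences
\[
\sigma_v=\EE_v[K^0_{v,v+n}/\chi_v]+\delta^{-1}\log\chi_v,
\qquad
\xi_v=\min\Big\{\Lambda,\int f^0_{i,v}\inf_{a\ge n_0}L_{i,v,v+a}^\kappa\dd\nu\Big\}.
\]
Here $\chi_v=1$ if $\gamma>1$, and $\chi_v=\max(1,\delta K^0_{v,v+n})$ if $\gamma=1$.

\begin{lemma}\label{L6}
Fix $\beta$ and $\gamma$ and let $\delta\to0$. Beliefs and the truth may vary with $\delta$, but the truth is learnable. Suppose that $\theta\in[0,1]$ satisfies two conditions.
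\begin{enumerate}
\item[(i)] For some $n=n(\delta)$ with $n\delta\to0$, we have $\limsup\EE[\sigma_v]\le\theta$.
\item[(ii)] For every $\epsilon>0$ there are fixed $n_0$ and $\Lambda$ with $\liminf\EE[\xi_v]\ge\theta-\epsilon$.
\end{enumerate}
Then $\log(Z_t/Z_b)\preceq\rho(\theta+o(1))$ and $\log(Z_t/Z_b)\succeq\rho(\theta-o(1))$. Consequently the second part of Theorem \ref{T3} holds with this $\theta$.
\end{lemma}

\begin{proof}
\emph{Step 1: a crude bound.} By \eqref{exact}, $Z_t\ge\delta Z_bK_{b,t}$. At the good dates of Lemma \ref{L2} we have $K_{b,t}\ge B^{-1}d^{1+\kappa}e^{-\kappa\epsilon(t-b)}$. Since $\epsilon$ is arbitrary, Lemma \ref{L4} gives $\log(Z_t/Z_b)\succeq0$. Equivalently, $-\log m_{b,t}\preceq\gamma\rho$.

\emph{Step 2: consumption rules.} We construct $\mathcal F_t$-measurable variables $e_t\ge0$ such that
\begin{equation}\label{e}
|f_{j,t}/f^0_{j,t}-1|\le e_t\ \text{ for all }j,\qquad\sum_{v=b+1}^te_v\preceq o(1).
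\end{equation}
If $\gamma=1$, then $W_{j,t}=\bar Hc_{j,t}$ and $H_t=\bar H$. So $f=f^0=1$ and we take $e_t=0$.

If $\gamma>1$, take $r=1/2$ in the definition of $h_t$, which is then bounded. By \eqref{super}, (F1) and Step 1, $\sum_{v=b+1}^th_v\preceq\gamma\rho$. By Cauchy--Schwarz,
\[
\Delta_t:=\sum_a\omega_a\EE_t|m_{t,t+a}-1|\le\min\big(2,\,2\sqrt{Bh_t}\big).
\]
Replacing $m$ by one changes the numerator of $f_{j,t}$ by at most $\Delta_t$. Since $|m^{1-\kappa}-1|\le|m-1|^{1-\kappa}$, H\"older's inequality shows that it changes the denominator by at most $\Delta_t^{1-\kappa}$. Replacing $\hb$ by $\beta$ then changes the denominator by $O(\delta)$, and all these denominators are at least $1/B$. So we may take $e_t=C(\delta+h_t^q)$ with $q=(1-\kappa)/2$. The inequality $h^q\le\delta^q+\delta^{q-1}h$ gives \eqref{e}.

\emph{Step 3: the upper bound.} Apply Lemma \ref{L1} to \eqref{exact} with $z_u=Z_u/Z_b$ and $D=B$. We obtain
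\begin{equation}\label{Sigma}
\EE\big[e^{-\Sigma_{b,t}}Z_t/Z_b\big]\le1,\qquad
\Sigma_{b,t}:=\delta\sum_{v=b+1}^t\big(\sigma_v+Be_v+8B^2n\delta\big)+Bn\delta .
\end{equation}
Now (F1), (F2), \eqref{e} and (i) give $\log(Z_t/Z_b)\preceq\rho(\theta+o(1))$.

\emph{Step 4: the lower bound.} If $\theta=0$, Step 1 suffices. Otherwise take $\epsilon<\theta$ in (ii). Put $\xi_v'=\xi_v\max(1-e_v,B^{-2})$, so that $\xi_v-\Lambda e_v\le\xi_v'\le\Lambda$ and $K_{v,u}\ge\xi_v'$ for $u\ge v+n_0$. The sequence $U_u=\delta\sum_{v=1}^uZ_v\xi_v'$ is nondecreasing, and \eqref{exact} gives $Z_v\ge U_u$ for $v\ge u+n_0$. With $J=\lceil\delta^{-1/2}\rceil$ and $\log(1+x)\ge x-x^2$, this implies
\[
U_{u+J}\ge U_u\Big(1+\delta\sum_{v=u+n_0}^{u+J}\xi_v'\Big)\ge U_u\exp\Big(\delta\sum_{v=u+1}^{u+J}\xi_v'-\delta\Lambda n_0-(\delta\Lambda J)^2\Big).
\]
The last two terms amount to $O(\delta^{3/2})$ per period.

Call $b$ good if $\xi_b\ge\EE[\xi]$. For good $b\le t-n_0$ we have $Z_t/Z_b\ge\delta B^{-2}\EE[\xi]\,U_{t-n_0}/U_b$. Multiply the displayed bound over the complete blocks between $b$ and $t-n_0$, and use (F2), \eqref{e} and Lemma \ref{L4}. The result is $\log(Z_t/Z_b)\succeq\rho(\theta-\epsilon-o(1))$.

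The final claim follows from Lemmas \ref{L2} and \ref{L5}.
\end{proof}

\paragraph{Proof of Theorem \ref{T3}, second part.} We check (i) and (ii) for the $\theta$ of Eq.\ \eqref{theta}. Condition (ii) follows from monotone convergence. If $\gamma>1$, then $L_{i,n}^\kappa$ has a bounded moment of order $\gamma$ under $\PP\times\nu$, so it converges in mean. Condition (i) holds with $n=\lceil\delta^{-1/2}\rceil$.

If $\gamma=1$, let $\psi(x)=1$ for $x\le1$ and $\psi(x)=(1+\log x)/x$ for $x>1$. Then
\begin{equation}\label{psi}
\EE[\sigma_v]=\int\EE\big[L_{i,n}\,\psi(\delta\bar L_n)\big]\dd\nu .
\end{equation}
The integrand is the mean of $\psi(\delta\bar L_n)\le1$ when the signals after birth are drawn from the beliefs of type $i$. Take $n=\lfloor\epsilon/\delta\rfloor$. By (R), the upper limit of the integrand is at most the probability that type $i$ assigns to $\sup_nL_{i,n}<\infty$. By the Lebesgue decomposition this probability is $\EE[L_{i,b,\infty}]$. Letting $\epsilon\to0$ slowly gives (i), with $n\to\infty$. \qed

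\paragraph{Proof of Theorem \ref{T3}, first part.} As in Appendix D, condition on the age $a=\lfloor\tau/\rho\rfloor$, and take the birth date $b$ uniform on $\{1,\dots,T\}$. Put $t=b+a$. Limits in probability refer to $T\to\infty$ followed by $\delta\to0$. We first show that $\log(Z_t/Z_b)\to\theta\tau$.

Let $\bar X_v=\EE_v\int X_{i,v}\dd\nu$, a stationary sequence that does not depend on $\delta$. Fatou's lemma gives $\liminf_{\delta\to0}\sigma_v\ge\bar X_v$. Together with (i), this shows that $\sigma_v\to\bar X_v$ in mean. The mean ergodic theorem and \eqref{e} then give $\Sigma_{b,b+a}\to\theta\tau$ in probability.

Let $N_b=e^{-\Sigma_{b,b+a}}Z_{b+a}/Z_b$, which has mean at most one by \eqref{Sigma}. On an event $\Omega_T$ whose probability tends to one, two further bounds hold. The average of $\Sigma_{b,b+a}$ over $b\le T$ is at most $\theta\tau+o(1)$, by (F2) and \eqref{e}. The average of $\log(Z_{b+a}/Z_b)$, which telescopes, is at least $\theta\tau-o(1)$, by Lemma \ref{L6}. Hence
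\[
\EE\Big[1_{\Omega_T}\,\frac1T\sum_{b\le T}(N_b-1-\log N_b)\Big]\le1-\PP(\Omega_T)+o(1).
\]
It follows that $N_b\to1$ in probability, and so $\log(Z_t/Z_b)\to\theta\tau$.

For a person $j$ of type $i$ born at $b$,
\[
\frac{W_{j,t}}{H_t}=f_{i,b}\;e^{\rho a}\,\frac{Z_b}{Z_t}\;\frac{L_{i,b,t}^\kappa}{f_{j,t}} .
\]
By \eqref{e} we may replace both factors $f$ by $f^0$. Moreover
\[
\frac{L_{i,b,t}^\kappa}{f^0_{j,t}}=(1-\beta)\sum_{a'\ge0}\beta^{a'}\,\EE_t[L_{i,b,t+a'}^\kappa]
\]
approaches $L_{i,b,\infty}^\kappa$ as $a\to\infty$. The convergence is in mean if $\gamma>1$, and almost sure if $\gamma=1$. Therefore $W_{j,t}/H_t-X_{i,b}\,e^{(1-\theta)\tau}\to0$ in probability. The law of $X_{i,b}$ does not depend on $b$, and integrating over $\tau$ completes the proof. \qed

\section*{Appendix F: Two Examples}

\paragraph{Proof of Proposition \ref{P4}.} Let $\Pi$ be the open-minded law. Mark each date independently with probability $\delta$, and after each mark generate signals afresh from $\Pi$ until the next mark. Let $\PP$ be the resulting two-sided process. It is a factor of an IID process, so it is stationary and ergodic, and its conditional probabilities are positive. Let $\QQ$ be the law of the signals that follow a mark.

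With logarithmic utility, Eq.\ \eqref{exact} becomes, for $t\ge1$,
\[
M_t=(1-\delta)^{t-1}L_{i,0,t}+\sum_{v=1}^{t-1}\delta(1-\delta)^{t-1-v}M_vL_{i,v,t}.
\]
Conditioning on the last mark before $t$ shows that the solution is
\[
M_t=\QQ(s_1,\dots,s_t)\big/\PP(s_1,\dots,s_t\mid\mathcal F_0).
\]
A mark occurs at $b$ with probability $\delta$ whatever the history, so
\[
m_{b,t}\ge\delta\,\frac{\QQ(s_{b+1},\dots,s_t)}{\PP(s_{b+1},\dots,s_t\mid\mathcal F_b)} .
\]
Under $\PP(\cdot\mid\mathcal F_b)$ the future is a finite word followed by a fresh copy of $\QQ$. Every such law is absolutely continuous with respect to $\QQ$. The right side therefore has an almost surely positive infimum over $t$, and this infimum is stationary in $b$. Lemma \ref{L4} gives $\log(Z_t/Z_b)\succeq\rho$. There is a single type, so (D$_q$) holds for all $q$, and Lemma \ref{L5} gives $\underline\mu=\infty$. \qed

\paragraph{Proof of Proposition \ref{P5}.} Stationary ergodic solutions exist as in Corollary \ref{C1}. The informed have $L=1$ and $f^0=1$. So the truth is learnable, Theorem \ref{T1} applies with $k=0$, and condition (ii) of Lemma \ref{L6} holds with $\theta=\pi$. It remains to check (D$_q$) and (i).

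Let $L_{z,a}$ be the likelihood ratio, after $a\ge2$ periods, of a constant gain learner who starts from $z$. The starting points $z'$ with $z'\ge(1-1/a)z$ and $1-z'\ge(1-1/a)(1-z)$ form an interval of length $1/a$. Each of their forecasts is at least $1-1/a$ times hers. As $(1-1/a)^a\ge1/4$,
\begin{equation}\label{sup}
L_{z,a}\le4a\int_0^1L_{z',a}\dd z' .
\end{equation}
This gives (D$_q$) for every $q$, for founders and newborns alike.

Take $n=\lfloor1/\lambda\rfloor$, so that $n\delta\to0$, and fix $\epsilon>0$. By \eqref{BF}, the gap $p_t-\PP_t$ is multiplied by $1-\lambda$ in each period and then perturbed by at most $\delta/2$. If $|z-\PP_b|\ge\epsilon$, the gap therefore stays at least $\epsilon/4-\delta/(2\lambda)\ge\epsilon/8$ in absolute value for $n$ periods, once $\lambda$ is small. Two Bernoulli laws whose means differ by $x$ have Hellinger affinity at most $e^{-x^2/2}$. Hence, outside a set of starting points of measure at most $2\epsilon$,
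\begin{equation}\label{aff}
\EE_b\big[L_{z,n}^{1/2}\big]\le e^{-n\epsilon^2/128}.
\end{equation}

If $\gamma>1$, H\"older's inequality gives $\EE_b[L_{z,n}^\kappa]\le\EE_b[L_{z,n}^{1/2}]^{2\min(\kappa,1-\kappa)}$. Thus $\limsup\EE[\sigma_v]\le\pi+2B\epsilon$.

If $\gamma=1$, then \eqref{sup} and $\psi(x)\le2x^{-1/2}$ give
\[
\EE_b\big[L_{z,n}\,\psi(\delta\bar L_n)\big]\le2\Big(\frac{4n}{\delta(1-\pi)}\Big)^{1/2}\EE_b\big[L_{z,n}^{1/2}\big],
\]
which tends to zero wherever \eqref{aff} holds. By \eqref{psi}, $\limsup\EE[\sigma_v]\le\pi+2\epsilon$.

Since $\epsilon$ is arbitrary, (i) holds with $\theta=\pi$, and Lemma \ref{L6} completes the proof. \qed

\end{document}
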